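\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}
\title{Exact Wigner-Dyson to Poisson Crossover of the First Excitation of Interacting Disordered Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the distribution $P_1$ of the first many-body excitation energy of spinless fermions with site disorder, random hopping and nearest-neighbor repulsion $U$ on a large complete bipartite graph. At every filling $\nu<1/2$ and every $U>0$, $P_1$ is a Rosenzweig-Porter spacing law whose only parameter is inversely proportional to $U\nu$. It tends to Wigner-Dyson as $U\to0$ and to Poisson as $U\to\infty$, although both states involved remain Slater determinants. Half filling obeys a different law. On the square lattice we prove the Poisson limit at strong coupling for one or two vacancies in the checkerboard.
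\end{abstract}
\maketitle

The gap between the ground state $|0\rangle$ and the first excited state $|1\rangle$ of a finite conductor fluctuates from sample to sample. Its statistics are described by the distribution $P_1$ of $s=(E_1-E_0)/\langle E_1-E_0\rangle$, where the brackets denote the disorder average. For free electrons this gap is a one-body level spacing, and in a diffusive sample it follows the Wigner-Dyson (WD) law.

Berkovits, Gefen, Lerner and Altshuler \cite{BGLA} asked what a repulsion $U$ does to $P_1$. By diagonalizing $4\times4$ lattices they found a crossover from WD to Poisson. Their data collapse approximately as a function of $U\nu$, where $\nu$ is the filling, except at low density and at half filling. Other small-system studies found a loss of level repulsion at moderate disorder \cite{KSP}, and an onset of repulsion when the free spectrum is Poissonian \cite{BWPS,Jacquod}. Vasseur and Weinmann \cite{VW} described the strong-coupling limit in terms of pinned Wigner crystals, which give a half-Gaussian law at half filling. To our knowledge, no limit law along the crossover has been derived for an interacting system at finite density. Here we derive one for the Hamiltonian of Ref.~\cite{BGLA} at infinite coordination number, with random hopping amplitudes (Table~\ref{tab}).

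\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & $U\to0$ & finite $U$ & $U\to\infty$\\ \hline
complete bipartite graph, $\nu\ne1/2$ & Wigner-Dyson & Eqs.~(\ref{sigma}), (\ref{lambda}) & Poisson\\
complete bipartite graph, $\nu=1/2$ & $\delta(s-1)$ & Eq.~(\ref{half}) & half-Gaussian\\
square lattice, one or two vacancies & not treated & not treated & Poisson\\
square lattice, $\nu=1/2$ & not treated & not treated & half-Gaussian\\ \hline
\end{tabular}
\caption{The large-system laws of the first excitation energy proved in this paper.}
\label{tab}
\end{table}

We establish the following.
\begin{enumerate}
\item In the infinite system $P_1$ is known for every $U>0$. It belongs to a one-parameter family that runs from WD to Poisson.
\item Interaction and filling enter this family only through $U\nu$, the scaling variable observed in Ref.~\cite{BGLA}. Half filling is an exception, and we find its law too.
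\item The crossover needs no delocalization in Hilbert space. The states $|0\rangle$ and $|1\rangle$ are asymptotically Slater determinants that differ by one particle-hole pair.
\item On the square lattice of Ref.~\cite{BGLA} itself, the Poisson law holds at strong coupling next to half filling.
\end{enumerate}

{\it The model.}
Two sublattices $A$ and $B$ have $z$ sites each, and every site of $A$ neighbors every site of $B$. There are $N=\lfloor2\nu z\rfloor$ fermions, with Hamiltonian
\begin{equation}
H=\sum_x\epsilon_xn_x+\frac1{\sqrt z}\sum_{x\in A,\,y\in B}\left[Vg_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)+Un_xn_y\right].
\label{H}
\end{equation}
The $\epsilon_x$ are uniform on $[-W/2,W/2]$, the $g_{xy}$ are standard Gaussians, and all are independent. Hopping and repulsion carry the same factor, so $U/V$ is their ratio on a bond. We write $\Delta=W/z$. A particle-hole transformation exchanges $\nu$ and $1-\nu$, so we take $\nu\le1/2$.

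The limit law is defined as follows. Let $X_0=0$, and let the differences $X_{j+1}-X_j$, $j\in\mathbb Z$, be independent exponential variables of mean one. Put $X={\rm diag}(X_j)$. Let $G$ be an independent matrix from the Gaussian orthogonal ensemble (GOE), with variance 1 off the diagonal and 2 on it. For a symmetric matrix indexed by an integer interval $I$, label its eigenvalues $e_j$ in increasing order by $j\in I$. Let $R_I$ be the restriction of $X+\lambda G$ to $I$, and set
\begin{equation}
\sigma_I=e_1(R_I)-e_0(R_I),\qquad \sigma_K=\sigma_{(-K,K]},\qquad \sigma(\lambda)=\lim_{K\to\infty}\sigma_K .
\label{sigma}
\end{equation}
This is the spacing of the critical Rosenzweig-Porter ensemble \cite{RP}. The crossover in that one-body ensemble is well known \cite{RPtheory}. Our result is that it governs the many-body gap of Eq.~(\ref{H}).

{\bf Theorem 1.} {\it Fix $U,V,W>0$ and $0<\nu<1/2$, and let}
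\begin{equation}
\lambda=\frac{V^2}{2\nu UW}.
\label{lambda}
\end{equation}
{\it (a) As $z\to\infty$, $\langle E_1-E_0\rangle/\Delta\to1$ and $s$ converges in distribution to $\sigma(\lambda)$.}

{\it (b) The law of $\sigma(\lambda)$ is continuous in $\lambda$. It tends to the Gaudin-Mehta spacing law of the GOE as $\lambda\to\infty$, and to $e^{-s}$ as $\lambda\to0$.}

{\it (c) There are sample-dependent orbitals such that the overlaps of $|0\rangle$ and $|1\rangle$ with the Slater determinants $\{1,\dots,N\}$ and $\{1,\dots,N-1,N+1\}$ tend to one in modulus, in probability.}

{\bf Theorem 2.} {\it At $\nu=1/2$, with $\gamma$ a standard Gaussian,}
\begin{equation}
(E_1-E_0)/\sqrt z\ \longrightarrow\ \min\left(U,\ W|\gamma|/\sqrt6\right)\quad\text{\it in distribution.}
\label{half}
\end{equation}

{\bf Theorem 3.} {\it Take the periodic $L\times L$ lattice, $L$ even, with the same site energies, uniform nearest-neighbor hopping $V$ and nearest-neighbor repulsion $U$. Let $M=L^2$ and $N=M/2-v$. If $L\to\infty$ and $U/M^3\to\infty$, the law of $s$ tends to $e^{-s}$ for $v=1,2$, and to $(2/\pi)e^{-s^2/\pi}$ for $v=0$.}

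The mechanism behind Theorem 1 is band narrowing. The repulsion drives the particles onto one sublattice, a charge order familiar at large coordination number \cite{UV}. They then move only by virtual visits to the other sublattice, with an amplitude inversely proportional to $U\nu$, while the disorder is unchanged. The difficulty is to control the many-body energies to an accuracy better than $\Delta\sim1/z$.

Below, $K$ and $z$ are bounded by powers of each other. ``With overwhelming probability'' (w.o.p.) means outside an event of probability $O(K^{-p})$ for every $p$. We write $Y\prec a$ or $Y=O_\prec(a)$ if $|Y|\le K^\delta a$ w.o.p.\ for every $\delta>0$. The gaps we compare have polynomially bounded moments, so exceptional events do not affect their averages. Constants $C$ may depend on $U,V,W,\nu$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

We use two standard bounds \cite{Ver}. If $\Gamma$ has independent standard Gaussian entries and $Y,Y'$ are independent of $\Gamma$, then
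\begin{equation}
\|Y\Gamma Y'\|\prec\|Y\|\,\|Y'\|_2+\|Y\|_2\|Y'\|,\qquad
(\Gamma Y\Gamma^T)_{ij}-\delta_{ij}\Tr Y\prec\|Y\|_2 .
\label{gauss}
\end{equation}

{\it The crossover law.}
We first construct $\sigma(\lambda)$ and prove Theorem 1(b). Let $I=(-a,b]$ with $K\le a,b\le K^3$, and let $\lambda\le K^{1/100}$. Put
\[
\ell=K^{1/10},\qquad \Omega=|X|+\ell,\qquad \|Y\|_\Omega=\|\Omega^{-1/2}Y\Omega^{-1/2}\| .
\]
Large-deviation bounds for sums of exponentials give, w.o.p., $X_1\le\ell$, $\Omega_{jj}\asymp|j|+\ell$, and $|X_j|\ge|j|/2$ for $|j|\ge K$. Hence $\Tr\Omega^{-1}\prec1$. It follows that a matrix with entries $\prec\kappa$ has $\|\cdot\|_\Omega\prec\kappa$. By Eq.~(\ref{gauss}), $\|G\|_\Omega\prec\ell^{-1/2}$.

{\bf Lemma 1.} {\it If $X_1\le\ell$ and $\|Y\|_\Omega,\|Y'\|_\Omega\le1/4$, then for $j=0,1$}
\[
|e_j(X+Y)|\le3\ell/2,\qquad |e_j(X+Y)-e_j(X+Y')|\le4\ell\,\|Y-Y'\|_\Omega .
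\]

{\it Proof.} The first bound follows from $X-\Omega/4\le X+Y\le X+\Omega/4$, since both outer matrices are diagonal with increasing entries. Let $\phi$ be a unit eigenvector of $X+Y$ with eigenvalue $|e|\le3\ell/2$. The scalar product of the eigenvalue equation with $({\rm sgn}X)\phi$ gives
\[
(\phi,|X|\phi)\le3\ell/2+(\phi,\Omega\phi)/4 .
\]
Thus $(\phi,\Omega\phi)\le4\ell$. Now integrate the Hellmann-Feynman formula along the segment from $Y$ to $Y'$. $\square$

{\bf Lemma 2.} {\it $\sigma_I-\sigma_K\prec K^{-1/3}$.}

{\it Proof.} Let $J=(-K,K]$ and $J'=I\setminus J$, and let $D=|X|$ on $J'$. By Eq.~(\ref{gauss}), $\|D^{-1/2}G_{J'J'}D^{-1/2}\|\prec K^{-1/2}$. So w.o.p., for all $|e|\le2\ell$,
\[
R_{J'}-e=D^{1/2}\,[\,{\rm sgn}X+o(1)\,]\,D^{1/2}.
\]
This matrix has exactly $a-K$ negative eigenvalues. Its inverse ${\cal G}(e)$ obeys $\|{\cal G}\|\le C/K$ and $\|{\cal G}\|_2\le C(\Tr D^{-2})^{1/2}\le CK^{-1/2}$.

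Let $\Gamma=G_{JJ'}$, which is independent of ${\cal G}$, and let $e=e_j(R_I)$ with $j=0,1$. Lemma 1 gives $|e|\le2\ell$. Additivity of inertia under Schur complementation then gives
\[
e=e_j\big(R_J-\lambda^2\Gamma{\cal G}(e)\Gamma^T\big).
\]
Write
\[
\Gamma{\cal G}(e)\Gamma^T=\Tr{\cal G}(0)+Z+e\,\Gamma{\cal G}(0)[1-e{\cal G}(0)]^{-1}{\cal G}(0)\Gamma^T .
\]
By Eq.~(\ref{gauss}), the entries of $Z$ and the norm $\|\Gamma{\cal G}(0)\|$ are $\prec K^{-1/2}$. The last term therefore has norm $\prec\ell/K$. By Lemma 1, $Z$ moves $e_j$ by $O_\prec(\lambda^2\ell K^{-1/2})$, and $\lambda^2\ell K^{-1/2}\le K^{-1/3}$. The scalar $\Tr{\cal G}(0)$ cancels in $e_1-e_0$. $\square$

Applying Lemma 2 at the scales $K,K^3,K^9,\dots$ shows that $\sigma_K$ is a Cauchy sequence in $L^1$. Thus $\sigma(\lambda)$ exists, and
\begin{equation}
\langle|\sigma(\lambda)-\sigma_K|\rangle\le CK^{-1/4}\qquad\text{uniformly for }\lambda\le K^{1/100}.
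\label{rate}
\end{equation}
This gives continuity in $\lambda$. It also gives the Poisson limit, since $\sigma_K=X_1$ at $\lambda=0$.

The mean of $\sigma(\lambda)$ is one. To see this, take $I=(-K^2,K^2]$ and recenter the lemmas at each $j=0,\dots,K$. Every spacing $e_{j+1}-e_j$ then has mean $\langle\sigma(\lambda)\rangle+o(1)$. The sum $e_K-e_0$ of $K$ such spacings equals $X_K+O(\ell)$ w.o.p., and $\langle X_K\rangle=K$.

For $\lambda\to\infty$ we use the following theorem of Landon and Yau \cite{LY}. Let ${\cal V}$ be a diagonal $n\times n$ matrix with polynomially bounded entries, and let $f(w)=n^{-1}\Tr({\cal V}-w)^{-1}$. Suppose that ${\rm Im}f(E+i\eta)$ is bounded above and below for $|E|<\eta^*$ and $\eta_*\le\eta\le10$. Here $\eta_*\ge1/n$ and $\eta^*\le n^{-c}$ for some $c>0$. Let $n^c\eta_*\le\tau\le n^{-c}\eta^*$, and let $\rho$ be the density of the free convolution of the spectrum of ${\cal V}$ with the semicircle law of variance $\tau$. Then $\rho$ is bounded above and below on $|E|<\eta^*/2$. Moreover, a spacing of ${\cal V}+\sqrt{\tau/n}\,G$ whose quantile $E$ lies in this range, multiplied by $n\rho(E)$, has asymptotically the law of an unfolded bulk GOE spacing. That law is the Gaudin-Mehta law \cite{EY}.

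Choose $K=\lceil\lambda^{100}\rceil$, $n=2K$ and ${\cal V}=X/n$ on $(-K,K]$. Then $\tau=\lambda^2/n\asymp n^{-49/50}$. With $\eta_*=n^{-99/100}$ and $\eta^*=n^{-1/4}$ the hypotheses hold w.o.p., by concentration of Poisson counts. For the same reason ${\rm Im}f\to\pi$ uniformly for $|E|<\eta^*$ and $\eta_*\le\eta\le\eta^*$.

Free convolution moves quantiles by at most $2\sqrt\tau\ll\eta^*$, so the central quantile is in the allowed range. The Stieltjes transform of $\rho$ satisfies $f_\tau(E)=f(E+\tau f_\tau(E))$, with $|\tau f_\tau|\le\sqrt\tau$ and ${\rm Im}\,\tau f_\tau\asymp\tau$. Hence $\rho\to1$ at that quantile, and $\sigma_K$ tends to the Gaudin-Mehta law. Equation (\ref{rate}) transfers this to $\sigma(\lambda)$, which proves Theorem 1(b).

{\it Charge order.}
We turn to the many-body problem, for the moment with $\nu\le1/2$. Put
\[
T=Vg/\sqrt z,\qquad u=U/\sqrt z,\qquad m=uN\asymp\sqrt z .
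\]
W.o.p.\ $\|T\|\le3V$, which we assume from now on. A hat denotes second quantization of a one-body operator, and $\epsilon_A,\epsilon_B$ are the diagonal matrices of site energies. The interaction equals $uN_AN_B=mN_B-uN_B^2$, so
\[
H=\hat h-uN_B^2,\qquad h=\begin{pmatrix}\epsilon_A&T\\T^T&\epsilon_B+m\end{pmatrix}.
\]
With $k_*=\lceil\ln^2z\rceil$, define $H_A=\hat h-u\min(N_B,k_*)^2$. Define $H_B$ by exchanging the sublattices. Their levels are denoted $E_j^A$ and $E_j^B$.

{\bf Lemma 3.} {\it The three lowest levels of $H$ and of $H_A\oplus H_B$ agree up to $O(z^{-p})$ for every $p$.}

{\it Proof.} Decompose Fock space into sectors $N_B=k$. In the orbitals that bring $T$ to singular-value form, hopping connects a configuration of sector $k$ to at most $N-k$ configurations of sector $k+1$. It connects each of the latter to at most $k+1$ of the former. By the Schur test, its norm between these sectors is at most $3V\sqrt{(k+1)(N-k)}$.

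Let ${\cal E}_A$ be the sum of the $N$ lowest site energies on $A$, and similarly ${\cal E}_B$. For $H$, put ${\cal E}=\min({\cal E}_A,{\cal E}_B)$ and $d=\min(k,N-k)$. For $H_A$, put ${\cal E}={\cal E}_A$ and $d=k$. The site energies in sector $k$ sum to at least ${\cal E}-Wd$, and the interaction is at least $md/2$. In both cases the diagonal block is therefore at least ${\cal E}+md/3$.

The three lowest levels are at most ${\cal E}+C\sqrt z$. To check this, use as trial states the configuration of energy ${\cal E}$ and those obtained by moving one of its particles to the other sublattice. The components $\psi_k$ of a corresponding unit eigenvector thus satisfy
\[
(md/3-C\sqrt z)\,\|\psi_k\|\le C\sqrt{z(d+1)}\,\max\|\psi_{k\pm1}\| .
\]
For $d$ above a constant, this gives $\|\psi_k\|\le\frac12\max\|\psi_{k\pm1}\|$. Iteration yields $\|\psi_k\|\le C2^{-d}$.

The operators have norm $O(z^{3/2})$. By the min-max principle, compressing to $d\le k_*$ changes their three lowest levels by $O(z^{-p})$. The compression of $H$ is the direct sum of those of $H_A$ and $H_B$. $\square$

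{\it Comparison with a Hartree scheme.}
Now let $\nu<1/2$. The matrix $h$ has a lower band $\mu_1\le\dots\le\mu_z$ in $[-C,C]$ and an upper band in $m+[-C,C]$. By Schur complementation,
\begin{equation}
\mu_i\ \text{ is the $i$th eigenvalue of }\ \epsilon_A-T(m+\epsilon_B-\mu_i)^{-1}T^T .
\label{schur}
\end{equation}
In particular $|\mu_i-\epsilon_{(i)}|\le C/\sqrt z$, where $\epsilon_{(i)}$ are the ordered site energies on $A$.

{\bf Lemma 4.} {\it Up to errors $O_\prec(z^{-3/2})$,}
\[
E_1^A-E_0^A=\mu_{N+1}-\mu_N,\qquad E_2^A-E_1^A=\min(\mu_{N+2}-\mu_{N+1},\ \mu_N-\mu_{N-1}).
\]

{\it Proof.} We first remove the upper band. Let ${\cal P}$ project on the lower band, and put $q={\cal P}1_B{\cal P}$. The identity $(m+\epsilon_B)1_B{\cal P}=1_Bh{\cal P}-T^T1_A{\cal P}$ gives $\|1_B{\cal P}\|\le C/m$. Hence
\[
\|q\|\le C/z,\qquad \|q\|_2^2\le C/z .
\]
Let $\Pi$ project on the states with all $N$ particles in the lower band. Leaving this subspace costs at least $m-C$, and $\|H_A-\hat h\|\le uk_*^2$. So the three lowest levels of $H_A$ and of its compression $\Pi H_A\Pi$ differ by at most $Cu^2k_*^4/m\prec z^{-3/2}$.

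Moreover, $\|\Pi e^{N_B}\Pi\|\le[1+(e-1)\|q\|]^N\le C$. Removing the cutoff $k_*$ from $\Pi H_A\Pi$ therefore costs $O(z^{-p})$, and it leaves $\Pi H\Pi$. Writing $N_B^2$ as a sum over single particles and pairs gives $\Pi N_B^2\Pi=\hat q^{\,2}+\widehat{q-q^2}$. Thus, on the range of $\Pi$ and for any real $t$,
\begin{equation}
\Pi H\Pi=\hat h_t+ut^2-u(\hat q-t)^2,\qquad h_t={\cal P}h{\cal P}-u(q-q^2)-2utq .
\label{hartree}
\end{equation}

Next we fix $t$ self-consistently. Let $F(t)$ be the ground energy of $\hat h_t+ut^2$, and choose $t$ to minimize $F$. Let $\Phi_0$ be a Slater ground state of $\hat h_t$, and put $\bar t=(\Phi_0,\hat q\,\Phi_0)$. Using $\Phi_0$ as a trial state gives $F(\bar t)\le F(t)-u(t-\bar t)^2$. Hence $t=\bar t\in[0,C]$. The eigenvalues $\tilde\mu_i$ of $h_t$ are then within $Cz^{-3/2}$ of $\mu_i$. In the eigenbasis of $h_t$,
\[
H_0\equiv\hat h_t+ut^2-F(t)=\sum_{i>N}(\tilde\mu_i-\tilde\mu_N)n_i+\sum_{i\le N}(\tilde\mu_N-\tilde\mu_i)(1-n_i).
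\]

It remains to bound the fluctuation term in Eq.~(\ref{hartree}). Put $r=\lceil C_0\sqrt z\rceil$ and $N'=N-r$. For a large constant $C_0$, w.o.p.\ $\tilde\mu_N-\tilde\mu_{N'}\ge z^{-1/2}$. The number of deep holes, ${\cal N}=\sum_{i\le N'}(1-n_i)$, then obeys ${\cal N}\le\sqrt z\,H_0$. The number of particles above level $N'$ is ${\cal N}+r$.

Split $\hat q-t$ into three parts.
\begin{itemize}
\item The constant $\sum_{i\le N'}q_{ii}-t$ has modulus at most $r\|q\|$.
\item The hole-hole and particle-particle terms commute with ${\cal N}$ and are bounded by $\|q\|(2{\cal N}+r)$.
\item The rest is ${\cal B}+{\cal B}^\dagger$, with ${\cal B}=\sum_{i\le N'<j}q_{ij}c_i^\dagger c_j$.
\end{itemize}
For the last part we use a standard pair estimate \cite{BPS}. Since $\|\sum_jq_{ij}c_j\|^2\le\sum_j|q_{ij}|^2$, the Cauchy-Schwarz inequality in $i$ gives $\|{\cal B}\psi\|\le\|q\|_2\|{\cal N}^{1/2}\psi\|$. As ${\cal B}^\dagger$ raises ${\cal N}$ by one, it obeys the same bound with ${\cal N}+1$. Using also ${\cal N}\le z$, we obtain $(\hat q-t)^2\le C(1+{\cal N})/z$. Therefore
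\begin{equation}
(1-C/z)H_0-Cz^{-3/2}\ \le\ \Pi H\Pi-F(t)\ \le\ H_0 .
\label{sandwich}
\end{equation}
The three lowest levels of $H_0$ are $0$, $\tilde\mu_{N+1}-\tilde\mu_N$ and $\min(\tilde\mu_{N+2}-\tilde\mu_N,\tilde\mu_{N+1}-\tilde\mu_{N-1})$. All are $\prec z^{-1/2}$, so the lemma follows by min-max. $\square$

{\it The effective hopping.}
Represent the ordered site energies as
\[
\epsilon_{(i)}=W(S_i/S_{z+1}-1/2),\qquad S_i=\xi_1+\dots+\xi_i ,
\]
with independent exponential variables $\xi_i$. In units of $\Delta'=W/S_{z+1}$, the differences $\epsilon_{(N+j)}-\epsilon_{(N)}$ are exactly the $X_j$ above, with $I=(-N,z-N]$. We take $K=\lfloor\sqrt z\rfloor$.

Expand Eq.~(\ref{schur}) in $1/m$. For $i=N,N+1$, up to $O_\prec(z^{-3/2})$, $\mu_i$ is the $i$th eigenvalue of
\begin{equation}
\epsilon_A-\frac{TT^T}{m}+\frac{T(\epsilon_B-\epsilon_{(N)})T^T}{m^2}.
\label{eff}
\end{equation}
This is a Wishart deformation of a diagonal matrix. Such ensembles were studied in Ref.~\cite{WRP}, where their level compressibility was found to match the Gaussian case. We need a comparison of individual spacings.

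{\bf Lemma 5.} {\it There is a GOE matrix $G$, independent of all site energies, such that $gg^T=z-\sqrt z\,G+Z$ with $\|Z\|_\Omega\prec1$.}

{\it Proof.} Condition on the site energies. Number the rows $r=1,\dots,z$ in order of increasing $|j|$, so that $\Omega_{rr}\ge r/C$. Bartlett's decomposition \cite{Muir} reads $gg^T=(D+\Gamma)(D+\Gamma)^T$. Here $\Gamma$ is strictly lower triangular with standard Gaussian entries, $D$ is diagonal, $D_{rr}^2$ is $\chi^2$ with $\kappa=z-r+1$ degrees of freedom, and all these entries are independent. Quantile coupling \cite{MZ} gives standard Gaussians $\gamma_r$ with
\[
D_{rr}^2=\kappa+\sqrt{2\kappa}\,\gamma_r+O(1+\gamma_r^2).
\]
Set $G=-\Gamma-\Gamma^T-\sqrt2\,{\rm diag}(\gamma_r)$. Then
\[
Z=[D^2-z-\sqrt{2z}\,{\rm diag}(\gamma_r)]+\Gamma(D-\sqrt z)+(D-\sqrt z)\Gamma^T+\Gamma\Gamma^T .
\]
The $r$th entry of the bracket is $\prec r$, and $D_{rr}-\sqrt z\prec\sqrt r$. It thus suffices to show that $\|\Omega^{-1/2}\Gamma\|\prec1$.

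The rows $2^n\le r<2^{n+1}$ of $\Gamma$ occupy at most $2^{n+1}$ columns. By Jensen's inequality, the mean norm of this block is at most that of the full Gaussian rectangle, which is $O(2^{n/2})$. By concentration, the norm is $\prec2^{n/2}$. The weight cancels this factor, and there are $O(\ln z)$ blocks. $\square$

Now divide Eq.~(\ref{eff}) by $\Delta'$ and discard multiples of the identity. By Eq.~(\ref{gauss}), the third term leaves entries $\prec z^{-1/2}$. The second term is $-\lambda'gg^T/\sqrt z$, with
\[
\lambda'=\frac{V^2S_{z+1}}{UNW}=\lambda+O_\prec(z^{-1/2}).
\]
This is the origin of Eq.~(\ref{lambda}). By Lemma 5 the matrix becomes $X+\lambda G+Y$ with $\|Y\|_\Omega\prec z^{-1/2}$. Lemmas 1, 2 and 4 give
\begin{equation}
(E_1^A-E_0^A)/\Delta=\sigma_K^A+O_\prec(z^{-1/6}).
\label{valley}
\end{equation}
Here $\sigma_K^A$ has the law of $\sigma_K$. It depends only on $G$ and on $O(K)$ of the $\xi_i$. The same holds for $B$.

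{\it The choice of sublattice.}
We must still check that selecting the lower of the two ordered states does not bias the gap. Put $Y=(V^2-TT^T)/m$, so that $\|Y\|_2\le C$ and $Y_{xx}\prec1/z$. By Eq.~(\ref{schur}) and $\|H_A-\hat h\|=o(1)$,
\[
E_0^A=\min_\Theta\Tr\Theta(\epsilon_A+Y)-NV^2/m+O(1),
\]
where $\Theta$ runs over projectors of rank $N$.

Let $\Theta_0$ project on the $N$ lowest sites, and put $b=\|\Theta-\Theta_0\|_2^2=\sum_x|(\Theta-\Theta_0)_{xx}|$. W.o.p.\ at most $Cz^{2/3}$ site energies lie within $z^{-1/3}$ of $\epsilon_{(N)}$. Hence
\[
\Tr(\Theta-\Theta_0)\epsilon_A=\sum_x|\epsilon_x-\epsilon_{(N)}|\,|(\Theta-\Theta_0)_{xx}|\ge z^{-1/3}(b-Cz^{2/3}).
\]
Also $|\Tr(\Theta-\Theta_0)Y|\le C\sqrt b$ and $\Tr\Theta_0Y\prec1$. Minimizing over $b$, we find $E_0^A={\cal E}_A-NV^2/m+O_\prec(z^{1/3})$.

Linearizing ${\cal E}_A=W\sum_{i\le N}S_i/S_{z+1}-NW/2$ in the variables $\xi_i-1$, and likewise for $B$, now gives
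\begin{equation}
\frac{E_0^A-E_0^B}{\sqrt z}=\frac W{\sqrt z}\sum_{i=1}^{z+1}\left[\frac{(N+1-i)_+}{z}-\frac{N^2}{2z^2}\right](\xi_i^A-\xi_i^B)+o(1)
\label{select}
\end{equation}
in probability. The coefficients are bounded, and the sum of their squares is of order $z$. So the right side converges to a nondegenerate Gaussian. With probability tending to one, the three lowest levels of $H$ therefore belong to a single sublattice.

Deleting from Eq.~(\ref{select}) the $O(K)$ terms that enter $\sigma_K^A$ or $\sigma_K^B$ changes it by $o(1)$. What remains is independent of each of these spacings. Lemma 3 and Eq.~(\ref{valley}) thus show that $(E_1-E_0)/\Delta$ converges in distribution to $\sigma(\lambda)$.

Finally, $(E_1-E_0)/\Delta\le\sigma_K^A+\sigma_K^B+o(1)$ w.o.p., and the right side is uniformly integrable by Eq.~(\ref{rate}). The mean therefore converges to $\langle\sigma(\lambda)\rangle=1$. This proves Theorem 1(a).

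{\it The wave functions.}
We first show that $\sigma(\lambda)$ has no atom at zero. Minami's estimate \cite{Minami} applies to any fixed symmetric matrix plus $\epsilon_A$. It bounds the number $n$ of eigenvalues in an interval of length $w$ by $\langle n(n-1)\rangle\le(\pi w/\Delta)^2$.

Covering $[-W,W]$ with overlapping intervals of length $2\delta\Delta$ shows that $\epsilon_A+\lambda\Delta G$ has on average at most $C\delta z$ spacings below $\delta\Delta$ there. By Lemmas 1 and 2, each of its bulk spacings, divided by $\Delta$, converges in law to $\sigma(\lambda)$. Fatou's lemma gives ${\rm Prob}(\sigma(\lambda)<\delta)\le C\delta$.

The derivation of Eq.~(\ref{valley}) applies equally to the spacings $\mu_{N+2}-\mu_{N+1}$ and $\mu_N-\mu_{N-1}$. By Lemma 4, both $E_1-E_0$ and $E_2-E_1$ thus exceed $\delta\Delta$ with probability at least $1-C\delta-o(1)$.

Let $\Phi_0$ and $\Phi_1$ be the two lowest Slater eigenstates of $H_0$ for the selected sublattice. Equation (\ref{sandwich}) gives $(\Phi_j,H\Phi_j)\le E_j+o(\Delta)$. Expanding $\Phi_0$ in eigenstates of $H$ yields $|\langle0|\Phi_0\rangle|\to1$. Orthogonality then gives $\langle0|\Phi_1\rangle\to0$. Since $(E_1-E_0)/\Delta$ is bounded in probability, the same expansion for $\Phi_1$ yields $|\langle1|\Phi_1\rangle|\to1$. This proves Theorem 1(c).

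In particular $|\langle1|c_{N+1}^\dagger c_N|0\rangle|\to1$. Reference \cite{BGLA} associated this Koopmans limit with WD statistics, on the premise that the self-consistent orbitals obey random matrix theory. In Eq.~(\ref{H}) the Koopmans limit holds throughout the crossover, and it is the premise that fails at large $U$.

{\it Half filling and the square lattice.}
At $N=z$ the lower band is full, and $m=U\sqrt z$. Lemma 3 still applies, and $\|H_A-\hat h\|=o(1)$. Equation (\ref{schur}) gives
\[
E_0^A=\Tr\epsilon_A-\Tr TT^T/m+O(1),\qquad E_1^A-E_0^A=m+O(1).
\]
The hopping term is the same for $B$. Hence
\[
E_1-E_0=\min(m,|\Tr\epsilon_A-\Tr\epsilon_B|)+O(1).
\]
The difference of traces has variance $zW^2/6$, and the central limit theorem proves Theorem 2. As $U\to\infty$ we recover the half-Gaussian law of Ref.~\cite{VW}.

For Theorem 3 we claim that, when $L\ge4$ and $v\le2$, every configuration with zero interaction energy lies on a single sublattice. Suppose instead that both sublattices are occupied. Let $\Lambda$ consist of the occupied $B$ sites and their neighbors. Every bond leaving $\Lambda$ has two empty ends, and the total number of bonds with two empty ends is $2M-4N=4v\le8$.

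Both $\Lambda$ and its complement contain a five-site cross, centered on a particle. Call a row or column mixed if it meets both sets. Each mixed line contains at least two bonds leaving $\Lambda$. Three mixed rows and three mixed columns would give twelve such bonds, so we may assume that at most two rows are mixed.

Each cross meets three rows. Hence one row lies entirely in $\Lambda$ and another entirely outside it. All $L$ columns are then mixed, which accounts for at least eight bonds, so no row is mixed. Thus $\Lambda$ is a union of full rows, and some $B$ site of $\Lambda$ has a neighbor outside $\Lambda$. This contradicts the definition of $\Lambda$ and proves the claim.

Hopping has no matrix elements between these single-sublattice configurations. All other configurations cost at least $U$, while the noninteracting Hamiltonian has norm $O(M)$. Up to $O(M^2/U)=o(1/M)$, the lowest levels are therefore sums of $N$ site energies on one sublattice.

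For $v=0$ the gap is $|\Tr\epsilon_A-\Tr\epsilon_B|$, which is asymptotically half-Gaussian. For $v=1,2$, put $z=M/2$. The gap within a sublattice is $\epsilon_{(N+1)}-\epsilon_{(N)}=\Delta'\xi_{N+1}$, which is asymptotically exponential. Equation (\ref{select}) holds for these classical energies. The choice of sublattice and the convergence of the mean follow as before, which proves Theorem 3. At $L=4$, the reduction to classical energies covers the cases $N=6,7,8$ of Ref.~\cite{BGLA} as $U\to\infty$.

Our results have two limitations. In Theorem 1 the size tends to infinity first, so the system is charge ordered for every $U>0$, including the WD end, and the point $U=0$ is not covered. On the square lattice we have proved only the strong-coupling end near half filling. The full crossover at fixed coordination number remains open.

\end{document}
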